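\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bF}{\mathbb{F}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\rt}{\mathrm{rt}}
\newcommand{\sh}{\mathbin{\sqcup\mkern-3mu\sqcup}}

\title[Finite multiple zeta values of 2-colored rooted trees]{A short proof of Ono's theorem on finite multiple zeta values of 2-colored rooted trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ono proved that the finite multiple zeta value (FMZV) of a 2-colored rooted tree with an essentially positive index is an explicit $\bZ$-linear combination of ordinary FMZVs. We give a short proof by summing the probabilities of the outcomes of one random procedure. The argument applies to the tree as it is given, with no reduction to a normal form and no induction on trees. It yields a closed formula, from which Ono's recursive formula and the shuffle relation of Kaneko and Zagier can be read off.
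\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Multiple harmonic sums modulo primes were studied by Hoffman \cite{H} and Zhao \cite{Z}. Following Kaneko and Zagier \cite{KZ}, one treats all large primes $p$ at once by working in the ring $\cA:=\bigl(\prod_p\bF_p\bigr)/\bigl(\bigoplus_p\bF_p\bigr)$.

\begin{definition}[\cite{KZ}]
For positive integers $k_1,\ldots,k_r$, put
\[
\zeta_\cA(k_1,\ldots,k_r):=\Biggl(\sum_{0<n_1<\cdots<n_r<p}\frac1{n_1^{k_1}\cdots n_r^{k_r}}\bmod p\Biggr)_p\in\cA .
\]
This is an FMZV of weight $k_1+\cdots+k_r$ and depth $r$. For $r=0$ its value is $1$.
\end{definition}

Kamano \cite{K} expressed the finite Mordell--Tornheim sums in terms of these values. Ono \cite{O} extended that result to the following sums attached to trees.

\begin{definition}[\cite{O}]
A \emph{2-colored rooted tree} $X=(T,\rt,V_\bullet)$ consists of a finite tree $T=(V,E)$, a root $\rt\in V$, and a set $V_\bullet\subset V$ of \emph{black} vertices which includes every terminal (vertex of degree at most $1$). The other vertices are \emph{white}. An \emph{index} on $X$ is a map $k\colon E\to\bZ_{\ge0}$. Write $P(v,v')$ for the path between $v$ and $v'$, and $k(P(v,v'))$ for the sum of $k$ over its edges. The index is \emph{essentially positive} if $k(P(v,v'))>0$ whenever $v$ and $v'$ are distinct black vertices.

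For $m=(m_v)\in\bZ_{\ge1}^{V_\bullet}$ and $B\subset V_\bullet$, write $m(B):=\sum_{v\in B}m_v$. Put $L_e(m):=m(\{v\in V_\bullet\mid e\in P(\rt,v)\})$ and
\[
\zeta_\cA(X,k):=\Biggl(\sum_{\substack{m\in\bZ_{\ge1}^{V_\bullet}\\ m(V_\bullet)=p}}\ \prod_{e\in E}L_e(m)^{-k(e)}\bmod p\Biggr)_p\in\cA .
\]
\end{definition}

Ono's theorem \cite[Theorem 1.4]{O} says that $\zeta_\cA(X,k)$ is an explicit $\bZ$-linear combination of FMZVs when $k$ is essentially positive. To state it in closed form, we make one more definition.

\begin{definition}\label{def:gates}
Fix a black vertex $o$. Regard each edge $e$ as a segment and mark $k(e)$ distinct points in its interior. We call these points \emph{gates}; their number is $N:=\sum_{e}k(e)$. A vertex or another gate lies \emph{behind} a gate $g$ if its path to $o$ passes through $g$. Let $B(g)$ be the set of black vertices behind $g$.

A \emph{linear extension} is a list $\sigma=(g_1,\ldots,g_N)$ of all the gates in which each gate comes after every gate behind it. Let $\cL$ be the set of linear extensions. For $\sigma\in\cL$, put
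\[
B_i(\sigma):=B(g_1)\cup\cdots\cup B(g_i),\qquad
s_j(\sigma):=\#\{1\le i\le N\mid \#B_i(\sigma)=j\}.
\]
\end{definition}

\begin{theorem}\label{mt}
Let $k$ be an essentially positive index on a 2-colored rooted tree $X$, let $o$ be any black vertex, and put $r:=\#V_\bullet-1$. For every $\sigma\in\cL$, the integers $s_1(\sigma),\ldots,s_r(\sigma)$ are positive and have sum $N$. Moreover,
\begin{equation}\label{eq:main}
\zeta_\cA(X,k)=(-1)^{k(P(\rt,o))}\sum_{\sigma\in\cL}\zeta_\cA\bigl(s_1(\sigma),\ldots,s_r(\sigma)\bigr).
\end{equation}
\end{theorem}

The proof in \cite{O} first contracts and inserts edges and moves the root, in order to reach a normal form called a harvestable pair. It then runs an induction by partial fractions. The inductive step has two cases, and in one of them the normal form has to be restored. The later treatments known to us also use contractions and harvestable pairs. They are those of Ono, Seki and Yamamoto \cite{OSY} for $t$-adic symmetric values and of Kawamura \cite{Kw} for iterated integrals. The proof given here never alters the tree, and it uses no shuffle products, polylogarithms or integrals. It consists of Propositions \ref{prop:hook} and \ref{prop:chain} and the summation at the start of Section \ref{sec:proof}, and it relies on no cited result.

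Its ingredients have precedents. Expanding over the linear extensions of a poset is the method of Yamamoto \cite{Y} for multiple integrals. Clavier and Perrot \cite{CP} used such integrals to evaluate the real series of trees with only black vertices and positive indices. Proposition \ref{prop:hook} is a specialization of a hook formula for forests due to Chapoton, Hivert, Novelli and Thibon \cite[Lemma 5.3]{CHNT}; see also \cite[Theorem C]{BFLR}. The case of two chains was applied to truncated sums in \cite[Lemma 2.5]{OSY}. The idea of proving hook formulas by a random procedure is due to Greene, Nijenhuis and Wilf \cite{GNW}, and was carried over to trees in \cite{SY,S}. The sign in \eqref{eq:main} arises as in \cite[Lemma 3.1]{K} and \cite[Proposition 2.4]{O}. What we add is the observation that the hook formula, applied to the gates, proves the whole of Ono's theorem in one step, because essential positivity turns each of its terms into a single FMZV.

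After the proof we check that \eqref{eq:main} gives the same linear combination as Ono's recursion. In Section \ref{sec:app} we deduce the shuffle relation.

\section{Basic properties of gates and linear extensions}

We begin with two examples of Definition \ref{def:gates}, and then prove the two facts needed for the theorem.

\begin{example}\label{ex}
(i) Let $T$ be a path with vertices $v_1,\ldots,v_{r+1}$, all black, and let $\rt=o=v_{r+1}$. Give the edge $e_j=v_jv_{j+1}$ the index $k_j\ge1$. Then $L_{e_j}(m)=m_{v_1}+\cdots+m_{v_j}$, so $\zeta_\cA(X,k)=\zeta_\cA(k_1,\ldots,k_r)$. There is only one linear extension $\sigma$, and $s_j(\sigma)=k_j$.

(ii) Join a white root to black vertices $a,b,o$ by edges of index $3,1,1$. The gates are drawn as short strokes.
\begin{center}
\setlength{\unitlength}{1mm}
\begin{picture}(72,25)(-6,-18)
\put(0,0){\circle*{2}}\put(-5,-1){$a$}
\put(0,0){\line(1,0){39}}
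\put(40,0){\circle{2}}\put(38.5,3){$\rt$}
\put(41,0){\line(1,0){19}}
\put(60,0){\circle*{2}}\put(63,-1){$o$}
\put(40,-1){\line(0,-1){14}}
\put(40,-15){\circle*{2}}\put(43,-16){$b$}
\multiput(10,-1.5)(10,0){3}{\line(0,1){3}}
\put(8,3){$\alpha_1$}\put(18,3){$\alpha_2$}\put(28,3){$\alpha_3$}
\put(50,-1.5){\line(0,1){3}}\put(49,3){$\gamma$}
\put(38.5,-8){\line(1,0){3}}\put(43,-9){$\beta$}
\end{picture}
\end{center}
A linear extension is obtained by inserting $\beta$ into $(\alpha_1,\alpha_2,\alpha_3,\gamma)$ anywhere before $\gamma$. For $(\alpha_1,\alpha_2,\beta,\alpha_3,\gamma)$, the sets $B_i$ have sizes $1,1,2,2,2$, so $(s_1,s_2)=(2,3)$. Formula \eqref{eq:main} reads
\[
\zeta_\cA(X,k)=-\bigl(2\zeta_\cA(1,4)+\zeta_\cA(2,3)+\zeta_\cA(3,2)\bigr).
\]
\end{example}

In general there is a terminal behind every gate, and terminals are black. Hence
\begin{equation}\label{eq:nonempty}
\varnothing\ne B(g)\subset V_\bullet\setminus\{o\}\qquad\text{for every gate }g.
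\end{equation}

\begin{proposition}\label{prop:hook}
For every $m\in\bZ_{\ge1}^{V_\bullet}$,
\[
\prod_{\text{gates }g}\frac1{m(B(g))}=\sum_{\sigma\in\cL}\ \prod_{i=1}^N\frac1{m(B_i(\sigma))}.
\]
\end{proposition}

\begin{proof}
Start with all gates closed, and call a black vertex \emph{blocked} while it lies behind some closed gate. Repeat the following move $N$ times.
\begin{quote}
Choose a blocked vertex $v$ with probability proportional to $m_v$, and open the first closed gate on the way from $o$ to $v$.
\end{quote}
By \eqref{eq:nonempty}, the move is possible as long as some gate is closed. No gate is opened while it lies behind a closed gate. So the gates are opened in the order $g_N,\ldots,g_1$ for some $\sigma=(g_1,\ldots,g_N)\in\cL$.

Fix $\sigma\in\cL$, and suppose that exactly $g_1,\ldots,g_i$ are still closed. The set of blocked vertices is then $B_i(\sigma)$. Since $g_i$ lies behind no closed gate, it is opened next if and only if the chosen vertex is in $B(g_i)$. Thus the outcome $\sigma$ has probability
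\[
\prod_{i=1}^N\frac{m(B(g_i))}{m(B_i(\sigma))}.
\]
These probabilities add up to $1$, and they all have the numerator $\prod_g m(B(g))$. Dividing by it gives the claim.
\end{proof}

The hypothesis on the index enters only through the next proposition.

\begin{proposition}\label{prop:chain}
Let $k$ be essentially positive and let $\sigma\in\cL$. Then the chain $\varnothing=B_0(\sigma)\subset B_1(\sigma)\subset\cdots\subset B_N(\sigma)$ ends at $V_\bullet\setminus\{o\}$ and gains at most one vertex at each step.
\end{proposition}

\begin{proof}
Essential positivity means that there is a gate between any two distinct black vertices. In particular, every black vertex other than $o$ lies behind a gate, which is the first assertion.

Let $v\in B_i(\sigma)\setminus B_{i-1}(\sigma)$. Then $v$ lies behind $g_i$. There is no gate between $v$ and $g_i$, since such a gate would precede $g_i$ in $\sigma$ and would put $v$ in $B_{i-1}(\sigma)$. So all vertices of $B_i(\sigma)\setminus B_{i-1}(\sigma)$ reach $g_i$ from the same side without crossing a gate. No gate separates any two of them, so there is at most one.
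\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{mt}]
Let $p$ be a prime and let $m\in\bZ_{\ge1}^{V_\bullet}$ satisfy $m(V_\bullet)=p$. By \eqref{eq:nonempty}, all the integers $m(B(g))$ and $m(B_i(\sigma))$ in Proposition \ref{prop:hook} lie between $1$ and $p-1$. We may therefore reduce that identity modulo $p$.

Let $g$ be a gate on the edge $e$. If $e\notin P(\rt,o)$, then $\rt$ and $o$ are on the same side of $e$, and $L_e(m)=m(B(g))$. Otherwise they are on opposite sides, and $L_e(m)=p-m(B(g))$. As $e$ carries $k(e)$ gates, Proposition \ref{prop:hook} gives
\begin{equation}\label{eq:summand}
\prod_{e\in E}L_e(m)^{-k(e)}\equiv(-1)^{k(P(\rt,o))}\sum_{\sigma\in\cL}\ \prod_{i=1}^N\frac1{m(B_i(\sigma))}\pmod p .
\end{equation}

Fix $\sigma\in\cL$. By \eqref{eq:nonempty} and Proposition \ref{prop:chain}, the values of $\#B_i(\sigma)$ for $1\le i\le N$ are exactly $1,\ldots,r$. Hence $s_1(\sigma),\ldots,s_r(\sigma)$ are positive and have sum $N$. Number the black vertices other than $o$ as $v_1,\ldots,v_r$ in the order in which they enter the chain, and put $n_j:=m_{v_1}+\cdots+m_{v_j}$. Then
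\[
\prod_{i=1}^N\frac1{m(B_i(\sigma))}=\frac1{n_1^{s_1(\sigma)}\cdots n_r^{s_r(\sigma)}}.
\]
As $m$ varies, $(n_1,\ldots,n_r)$ runs exactly once through the tuples with $0<n_1<\cdots<n_r<p$, the remaining variable being $m_o=p-n_r$. Summing \eqref{eq:summand} over $m$ therefore gives \eqref{eq:main}.
\end{proof}

This completes the proof of Ono's theorem. In the rest of this section we compare \eqref{eq:main} with the formula of \cite{O}, which is written in terms of words.

In $\bQ\langle x,y\rangle$ put $z_n:=yx^{n-1}$. Let $Z_\cA$ be the linear map on $\bQ+y\bQ\langle x,y\rangle$ that sends $z_{k_1}\cdots z_{k_r}$ to $\zeta_\cA(k_1,\ldots,k_r)$. The shuffle product $\sh$ of words is the sum of all their interleavings, counted with multiplicity. Give a gate $g$ the letter $u(g):=y$ if some black vertex lies behind $g$ with no gate in between, and $u(g):=x$ otherwise. Put
\[
w_o(X,k):=\sum_{(g_1,\ldots,g_N)\in\cL}u(g_1)\cdots u(g_N).
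\]

\begin{corollary}\label{cor:word}
If $k$ is essentially positive, then
\[
\zeta_\cA(X,k)=(-1)^{k(P(\rt,o))}Z_\cA\bigl(w_o(X,k)\bigr).
\]
\end{corollary}

\begin{proof}
In any $\sigma\in\cL$, the gates on the path from a black vertex $v\neq o$ to $o$ occur in the order in which that path meets them. So $v$ enters the chain at the first gate of this path. Hence the chain grows at step $i$ exactly when $u(g_i)=y$. By Proposition \ref{prop:chain}, we get $u(g_1)\cdots u(g_N)=z_{s_1(\sigma)}\cdots z_{s_r(\sigma)}$. Now apply Theorem \ref{mt}.
\end{proof}

\begin{proposition}\label{prop:rec}
Let $k$ be essentially positive and let $o$ be a terminal. Suppose that $T$ contains a path $v',v_1,\ldots,v_{t+1}=o$ with $t\ge0$, where $v'$ is white and $v_1,\ldots,v_t$ are black of degree $2$. Let $k',k_1,\ldots,k_t$ be the indices of its successive edges. Let $X_1,\ldots,X_q$ be the branches at $v'$ that do not contain $o$, each rooted at its own black copy of $v'$. Assume that $k$ is essentially positive on each $X_j$, and put $w_j:=w_{v'}(X_j,k|_{X_j})$. Then
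\[
w_o(X,k)=(w_1\sh\cdots\sh w_q)\,x^{k'}z_{k_1}\cdots z_{k_t}.
\]
\end{proposition}

\begin{proof}
The gates of the branches lie behind all gates of the given path, and no gate of one branch lies behind a gate of another. A linear extension for $X$ is therefore an arbitrary interleaving of linear extensions for $X_1,\ldots,X_q$, followed by the gates of the path in order from $v'$ to $o$.

The letter of a gate depends only on what lies behind it, so it is the same in $X_j$ as in $X$. By the assumption on the $X_j$, every black vertex of $X$ in a branch is separated from $v'$ by a gate. Hence the edge $v'v_1$ contributes $x^{k'}$. Since $v_i$ is black, the edge $v_iv_{i+1}$ contributes $yx^{k_i-1}=z_{k_i}$.
\end{proof}

Together with the word $z_{k_1}\cdots z_{k_r}$ of Example \ref{ex} (i), this is the recursion that defines the word of a harvestable pair in \cite[Proposition 3.2]{O}. Thus Ono's word is $w_{\rt}(X,k)$, and his explicit formula is a special case of Corollary \ref{cor:word}.

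\begin{example}
Let $T$ be a star with a white center and $r+1\ge2$ terminals, one of which is $\rt=o$. Give the edge at $o$ the index $k_{r+1}\ge0$ and the other edges the indices $k_1,\ldots,k_r\ge1$. Corollary \ref{cor:word} and Proposition \ref{prop:rec} give Kamano's evaluation \cite[Theorem 2.1]{K} of the finite Mordell--Tornheim sum:
\begin{multline*}
\Biggl(\sum_{\substack{m_1,\ldots,m_r\ge1\\ m_1+\cdots+m_r<p}}\frac1{m_1^{k_1}\cdots m_r^{k_r}(m_1+\cdots+m_r)^{k_{r+1}}}\bmod p\Biggr)_p\\
=Z_\cA\bigl((z_{k_1}\sh\cdots\sh z_{k_r})x^{k_{r+1}}\bigr).
\end{multline*}
\end{example}

\begin{remark}
If the root is black and we take $o=\rt$, then \eqref{eq:summand} is an equality of rational numbers. In that case the identity of finite sums underlying \eqref{eq:main} holds in $\bQ$, with any positive integer in place of $p$.
\end{remark}

\section{An application to relations among FMZVs}\label{sec:app}

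The left side of \eqref{eq:main} does not depend on $o$, so any two choices of $o$ give a linear relation among FMZVs. As in \cite[Corollary 4.1]{O}, the case of a path gives the shuffle relation.

\begin{corollary}[\cite{KZ}]
For positive integers $k_1,\ldots,k_a$ and $l_1,\ldots,l_b$,
\[
Z_\cA(z_{k_1}\cdots z_{k_a}\sh z_{l_1}\cdots z_{l_b})=(-1)^{l_1+\cdots+l_b}\zeta_\cA(k_1,\ldots,k_a,l_b,\ldots,l_1).
\]
\end{corollary}

\begin{proof}
Take the rooted path of Example \ref{ex} (i) with the indices $k_1,\ldots,k_a,l_b,\ldots,l_1$, so that $\zeta_\cA(X,k)=\zeta_\cA(k_1,\ldots,k_a,l_b,\ldots,l_1)$. This time choose $o=v_{a+1}$, which gives $k(P(\rt,o))=l_1+\cdots+l_b$. Read toward $o$, the gates on its two sides spell $z_{k_1}\cdots z_{k_a}$ and $z_{l_1}\cdots z_{l_b}$. The linear extensions are the interleavings of these two lists, so the claim follows from Corollary \ref{cor:word}.
\end{proof}

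\begin{thebibliography}{CHNT}

\bibitem[BFLR]{BFLR} A.~Boussicault, V.~F\'eray, A.~Lascoux and V.~Reiner, \emph{Linear extension sums as valuations on cones}, J. Algebraic Combin. \textbf{35} (2012); arXiv:1008.3278.

\bibitem[CHNT]{CHNT} F.~Chapoton, F.~Hivert, J.-C.~Novelli and J.-Y.~Thibon, \emph{An operational calculus for the mould operad}, Int. Math. Res. Not. (2008).

\bibitem[CP]{CP} P.~J.~Clavier and D.~Perrot, \emph{Generalisations of multiple zeta values to rooted forests}, arXiv:2202.00611.

\bibitem[GNW]{GNW} C.~Greene, A.~Nijenhuis and H.~S.~Wilf, \emph{A probabilistic proof of a formula for the number of Young tableaux of a given shape}, Adv. Math. \textbf{31} (1979), 104--109.

\bibitem[H]{H} M.~E.~Hoffman, \emph{Quasi-symmetric functions and mod $p$ multiple harmonic sums}, Kyushu J. Math. \textbf{69} (2015), 345--366.

\bibitem[K]{K} K.~Kamano, \emph{Finite Mordell--Tornheim multiple zeta values}, Funct. Approx. Comment. Math. \textbf{54} (2016), 65--72.

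\bibitem[KZ]{KZ} M.~Kaneko and D.~Zagier, \emph{Finite multiple zeta values}, manuscript.

\bibitem[Kw]{Kw} H.~Kawamura, \emph{Iterated integrals associated with colored rooted trees}, arXiv:2209.13293.

\bibitem[O]{O} M.~Ono, \emph{Finite multiple zeta values associated with 2-colored rooted trees}, J. Number Theory \textbf{181} (2017), 99--116; arXiv:1609.09168.

\bibitem[OSY]{OSY} M.~Ono, S.~Seki and S.~Yamamoto, \emph{Truncated $t$-adic symmetric multiple zeta values and double shuffle relations}, Res. Number Theory \textbf{7} (2021); arXiv:2009.04112.

\bibitem[S]{S} B.~E.~Sagan, \emph{Probabilistic proofs of hook length formulas involving trees}, S\'em. Lothar. Combin. (2009), B61Ab; arXiv:0805.0817.

\bibitem[SY]{SY} B.~E.~Sagan and Y.-N.~Yeh, \emph{Probabilistic algorithms for trees}, Fibonacci Quart. \textbf{27} (1989), 201--208.

\bibitem[Y]{Y} S.~Yamamoto, \emph{Multiple zeta-star values and multiple integrals}, RIMS K\^oky\^uroku Bessatsu \textbf{B68} (2017); arXiv:1405.6499.

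\bibitem[Z]{Z} J.~Zhao, \emph{Wolstenholme type theorem for multiple harmonic sums}, Int. J. Number Theory \textbf{4} (2008), 73--106.

\end{thebibliography}

\end{document}
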